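\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Centroids of sections]{How far can the centroid of a section be from the centroid of a convex body?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a $k$-dimensional affine subspace through the centroid of a convex body $K\subset\R^n$. For all $n$ and $k$ we find the sharp bound on the distance between the centroids of $K$ and $K\cap E$ in terms of the width of $K\cap E$, and we describe the equality cases. For hyperplanes the constant increases with $n$ to $0.2016\ldots$. The result contains the inequality of Myroshnychenko, Tatarko, and Yaskin for projections. We also give sharp bounds in terms of the standard deviation and of the cross-ratio on the chord through the two centroids.
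\end{abstract}

\maketitle

\section{Introduction}

For a compact convex set $A\subset\R^n$ we write $|A|$ for its volume in its affine hull,
$$c(A)=\frac1{|A|}\int_A x\,dx$$
for its centroid, and $w_A(u)=\max_{x,y\in A}\langle x-y,u\rangle$ for its width in the direction of a unit vector $u$. If $A$ has interior points, it is called a convex body.

Let $K\subset\R^n$ be a convex body and let $E$ be a $k$-dimensional affine subspace through $c(K)$. The centroid of $K\cap E$ need not be $c(K)$. We ask for the best constant $C=C(n,k)$ in
$$|c(K)-c(K\cap E)|\le C\,w_K(u),$$
where $u$ is the direction of the line through the two centroids.

The corresponding problem for the orthogonal projection $P_H$ onto a hyperplane $H$ was solved by Myroshnychenko, Tatarko, and Yaskin \cite{MTY}. They found the best constant $D_n$ in
\begin{equation}\label{MTYineq}
|P_Hc(K)-c(P_HK)|\le D_n\,w_K(u),
\end{equation}
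with $u$ again the direction joining the two points. They showed that $D_3=1-\sqrt{2/3}$ and that $D_n$ increases to $0.2016\ldots$. For projections of lower dimension $k$ they stated a formula for the constant without proof, and proved the bound $k/(k+1)$. They attribute the question for sections to Stephen \cite[p.~127]{S}. Recently Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} proved that $D_n$ is also the best constant for the centroids of $K$ and of its boundary; the planar case is in \cite{NRY}. Gr\"unbaum's inequality is known in sharp form both for projections \cite{SZ} and for sections \cite{MSZ}, but we know of no earlier sharp bound on the distance between $c(K)$ and $c(K\cap E)$ for $k\ge2$.

Every projection of $K$ is a section through the centroid of a symmetral of $K$ (see Section~\ref{proj}). So the problem for sections contains the one for projections, and there is no evident reduction in the other direction. Theorem~\ref{main} solves the problem for sections in every dimension and codimension, and shows that the constants are the same. In Section~\ref{other} we replace the width by two smaller quantities: the standard deviation, for which we get the sharp constant, and the length of the chord through both centroids. For the chord we get the sharp constant in $\R^3$, but only an upper bound when $n\ge4$ and $k\ge2$.

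The bisection in Step 2 below adapts Step 2 of \cite{MTY} and is in the spirit of the localization method of Lov\'asz and Simonovits \cite{LS}. The passage to a concave function on $\R^{n-k+1}$, and its comparison with an affine function on a cone, are suggested by \cite{MSZ}; see also \cite{MNRY}. The main new ingredient is the convexity statement of Step 3. It controls the part of $K$ outside $E$, whose projection can be much larger than $K\cap E$. For John's theorem, the Blaschke selection theorem, and the Brunn--Minkowski inequality with its equality case we refer to \cite{Sch}.

\section{Main results}

The case $k=1$ is classical. By the Minkowski--Radon inequality \cite[p.~58]{BF},
\begin{equation}\label{MR}
K-c(K)\subset -n\,(K-c(K)).
\end{equation}
Hence the distance from $c(K)$ to the midpoint of a chord through $c(K)$ is at most $\frac{n-1}{2(n+1)}$ times the length of the chord, and cones show that this is sharp.

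From now on $2\le k\le n-1$ and $m=n-k$. For $\tau\ge0$ put
$$I_j(\tau)=\int_0^1r^j(1-r+\tau r)^{k-1}\,dr,\qquad a(\tau)=\frac{I_1(\tau)}{I_0(\tau)},\qquad b(\tau)=\frac{I_{m+1}(\tau)}{I_m(\tau)}.$$
These functions have limits $a(\infty)=\frac k{k+1}$ and $b(\infty)=\frac n{n+1}$. Define
$$D_{n,k}=\max_{0\le\tau\le\infty}\big(b(\tau)-a(\tau)\big).$$
The substitution $t=\tau-1$ in \cite[Step 4]{MTY} shows that $D_{n,n-1}=D_n$.

\begin{theorem}\label{main}
Let $K\subset\R^n$ be a convex body and let $E$ be a $k$-dimensional affine subspace containing $c(K)$.
\begin{enumerate}
\item[(i)] For every unit vector $u$ parallel to $E$,
\begin{equation}\label{MainIneq}
|\langle c(K)-c(K\cap E),u\rangle|\le D_{n,k}\,w_{K\cap E}(u).
\end{equation}
In particular, $|c(K)-c(K\cap E)|\le D_{n,k}\,w_K(u)$ if $u$ is the direction of the line through the two centroids. Both inequalities are sharp.

\item[(ii)] The maximum defining $D_{n,k}$ is attained at exactly one point $\tau_{n,k}$, and $0<\tau_{n,k}<1$. Moreover,
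\begin{gather*}
D_{n,k}<\frac k{k+1}\cdot\frac{n-k}{n-k+2},\\
D_{n,2}=\frac2{3(n-2)}\left(\frac{n^2-2n+3}{n+1}-\sqrt{\frac{3(n-1)}{n+1}}\right).
\end{gather*}

\item[(iii)] Equality holds in \eqref{MainIneq} if and only if
$$K=\conv\big((v+L)\cup(Q+\tau_{n,k}L)\big),$$
where $v$ is a point, $L\subset u^\perp$ is a $(k-1)$-dimensional compact convex set with centroid at the origin, $Q$ is an $(n-k)$-dimensional compact convex set, and $E$ is the affine hull of $(v+L)\cup\{c(Q)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, points of $\R^n$ are written as $(t,z,y)\in\R\times\R^{k-1}\times\R^m$. The model bodies are
$$K_\tau=\{(t,z,y):\ 0\le t\le1,\ |z|\le1-t+\tau t,\ |y|\le t\},\qquad \tau\ge0,$$
with $E=\{y=0\}$. By Fubini's theorem,
\begin{equation}\label{model}
c(K_\tau)=b(\tau)e_1,\qquad c(K_\tau\cap E)=a(\tau)e_1.
\end{equation}
Both $K_\tau$ and $K_\tau\cap E$ have width $1$ in the direction $e_1$, so the constant in (i) cannot be lowered.

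\medskip

{\it Step 1 - Extremal triples and their symmetrization.}
By a \emph{triple} $(K,E,\ell)$ we mean $K$ and $E$ as in the theorem, together with a non-constant affine function $\ell$ on $E$ such that $\ell(c(K))=0$. For a triple we put
$$M=K\cap E,\qquad \delta=-\ell(c(M)),\qquad w=\max_M\ell-\min_M\ell.$$
Inequality \eqref{MainIneq} says that $\delta\le D_{n,k}w$ for all triples.

With Section~\ref{other} in mind, we carry out Steps 1 and 2 for any positive functional $S=S(M,\ell)$ with the following properties.
\begin{enumerate}
\item[(S1)] $S$ is continuous in $M$, positively homogeneous of degree one in $\ell$, and invariant under affine changes of coordinates.
\item[(S2)] $S$ does not increase under the Schwarz symmetrization of $M$ that replaces the sections $M\cap\{\ell=t\}$ by balls.
\item[(S3)] If a hyperplane cuts $M$ into parts $M_+$ and $M_-$ of equal volume, then $S(M_+,\ell)+S(M_-,\ell)\le2S(M,\ell)$.
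\end{enumerate}
For Theorem~\ref{main} only $S=w$ is needed.

By John's theorem and \eqref{MR}, after an affine map and a rescaling of $\ell$ every triple satisfies
$$c(K)=0,\qquad \tfrac2{n+1}B_2^n\subset K\subset2nB_2^n,\qquad E=\{y=0\},\qquad \ell=t.$$
These bodies form a compact family, on which $K\cap E$ depends continuously on $K$. Therefore $\delta/S$ attains its maximum $\gamma$ over all triples. Among the triples with $\delta/S=\gamma$, the ratio $\delta/w$ attains a maximum $\gamma'$. We call a triple \emph{extremal} if $\delta=\gamma S=\gamma'w$. When $S=w$, this just means that it maximizes $\delta/w$. Both $\gamma$ and $\gamma'$ are positive, by \eqref{model} and because $b(1)=\frac{m+1}{m+2}>\frac12=a(1)$.

Given a triple, choose affine coordinates in which $c(K)=0$, $E=\{y=0\}$, and $\ell=t$. Let $\Omega\subset\R^{m+1}$ be the image of $K$ under $(t,z,y)\mapsto(t,y)$. For $\xi=(t,y)\in\Omega$ let
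$$K(\xi)=\{z:(t,z,y)\in K\},$$
and let $\phi(\xi)$ be the radius of a ball in $\R^{k-1}$ with the same $(k-1)$-dimensional volume as $K(\xi)$. The function $\phi$ is upper semicontinuous, and it is concave by the Brunn--Minkowski inequality. The $t$-axis meets $\Omega$ in the segment $[t_0,t_1]=\ell(M)$. We call $t\mapsto\phi(t,0)$, $t_0\le t\le t_1$, the \emph{profile} of the triple.

The convex body
$$K^*=\{(t,z,y):\ (t,y)\in\Omega,\ |z|\le\phi(t,y)\}$$
has centroid $0$, and $M^*=K^*\cap E$ is the Schwarz symmetral of $M$. The triple $(K^*,E,\ell)$ has the same $\delta$, $w$, and profile as $(K,E,\ell)$. By (S2), it is extremal whenever $(K,E,\ell)$ is.

\medskip

{\it Step 2 - The profile of an extremal triple is affine.}
Let $(K,E,\ell)$ be extremal. We keep the coordinates of Step 1.

First we show how to bisect any convex body $A$ for which $(A,E,\ell)$ is an extremal triple. Note that $\int_At=0$ and $\int_Ay=0$. The affine functions $f$ of the variables $t,z_1,y$ form a space of dimension $m+3$. Fix a Euclidean norm on it. On the unit sphere consider the map
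$$f\mapsto\left(\int_At\,\sgn f,\ \ \int_Ay\,\sgn f,\ \ \big\|f|_{y=0}\big\|\int_{A\cap E}\sgn f\right)\in\R^{m+2}.$$
This map is odd. It is also continuous, since the last integral is bounded and can be discontinuous only where its prefactor vanishes. By the Borsuk--Ulam theorem it has a zero $f$.

This $f$ does not vanish identically on $E$. Otherwise it would be a linear function of $y$, and we would get $\int_A|f|=\int_Af\sgn f=0$. Hence $\{f=0\}$ cuts $A\cap E$ into two parts of equal volume. The convex bodies $A_\pm=A\cap\{\pm f\ge0\}$ satisfy $\int_{A_\pm}t=0$ and $\int_{A_\pm}y=0$, so $(A_\pm,E,\ell)$ are triples. With the obvious notation, (S3) gives
$$\delta=\frac{\delta_++\delta_-}2\le\gamma\,\frac{S_++S_-}2\le\gamma S=\delta.$$
Thus $\delta_\pm=\gamma S_\pm$, and consequently
$$\delta=\frac{\delta_++\delta_-}2\le\gamma'\,\frac{w_++w_-}2\le\gamma'w=\delta.$$
So both halves are extremal, and $w_+=w_-=w$.

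Now let $\lambda$ be the affine function of $t$ that agrees with the profile at $t_0$ and $t_1$, and put
$$T=\{(t,z,0)\in M^*:\ z_1>\lambda(t)\}.$$
This set is convex. Suppose that the profile is not affine. Then $T$ has positive $k$-dimensional volume.

Assume that $A\subset K^*$ gives an extremal triple, that $\ell(A\cap E)=[t_0,t_1]$, and that $T\subset A$. This is true for $A=K^*$. Bisect $A$ as above. Since $w_\pm=w$, for $i=0,1$ both halves meet the convex set $A\cap E\cap\{t=t_i\}$. Therefore $f$ vanishes at some point of this set, and at that point $z_1\le\phi(t_i,0)=\lambda(t_i)$. On $E$ the function $f$ depends only on $(t,z_1)$, so its zero set in the $(t,z_1)$-plane is the line through the two points just found. On this line $z_1\le\lambda(t)$ for $t_0\le t\le t_1$. Hence $f$ has no zeros in $T$, and $T$ lies in one of the halves $A_\pm$.

That half again satisfies our assumptions. After $j$ repetitions we obtain $|T|\le2^{-j}|M^*|$, which is false for large $j$. So the profile is affine.

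\medskip

{\it Step 3 - Convexity of $1/b$.}
Put $\psi=1/b$. We claim that $\psi$ is strictly convex on $[0,\infty)$, and that
\begin{equation}\label{beta}
\beta(\tau):=\psi(\tau)+(1-\tau)\psi'(\tau)\ge0,\quad\text{with strict inequality for }\tau>0.
\end{equation}

Expanding $((1-r)+\tau r)^{k-1}$ and evaluating the beta integrals gives
\begin{equation}\label{expand}
I_j(\tau)=\frac{j!\,(k-1)!}{(j+k)!}\sum_{i=0}^{k-1}\binom{j+i}{j}\tau^i.
\end{equation}
It follows that
\begin{equation}\label{mean}
(j+k+1)\frac{I_{j+1}}{I_j}=j+1+\mu_j,\qquad\text{where }\mu_j=\frac{\tau I_j'}{I_j}.
\end{equation}
Here $\mu_j$ is the mean of $i\in\{0,\dots,k-1\}$ with weights $\binom{j+i}j\tau^i$, so it increases with $\tau$. In particular, $b$ is increasing.

Integrating the $r$-derivative of $r^{m+1}(1-r+\tau r)^k$ over $[0,1]$, we get
$$\tau^k=(m+1)I_m-(n+1)(1-\tau)I_{m+1}.$$
Therefore
\begin{equation}\label{psi}
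(m+1)\psi(\tau)=(n+1)(1-\tau)+h(\tau),\qquad h(\tau)=\frac{\tau^k}{I_{m+1}(\tau)}.
\end{equation}
By \eqref{expand}, for $\tau>0$ the function $h$ is a positive multiple of $1/G$, where
$$G(\tau)=\sum_{j\ge1}c_j\tau^{-j},\qquad c_j=\binom{n+1-j}{m+1}\ \text{ for }j\le k,\qquad c_j=0\ \text{ for }j>k.$$
We have $(1/G)''=(2G'^2-GG'')/G^3$. Symmetrizing in the summation indices, we find
$$\tau^2\big(2G'^2-GG''\big)=\sum_{N=2}^{2k}\tau^{-N}\sum_{\substack{i+j=N\\ i,j\ge1}}c_ic_j\left(3ij-\frac{N(N+1)}2\right).$$

Fix $N$. The $N-1$ numbers $3ij-N(N+1)/2$ add up to zero, because $\sum_{i+j=N}ij=N(N^2-1)/6$, and they decrease as $|i-j|$ grows. The ratios $c_{j+1}/c_j=(k-j)/(n+1-j)$, $1\le j\le k$, decrease, so the products $c_ic_j$ do not increase as $|i-j|$ grows. By Chebyshev's sum inequality, the inner sum is non-negative. For $N=2k$ it equals $c_k^2(k^2-k)>0$. Thus $\psi''>0$ on $(0,\infty)$.

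For $\tau\ge1$, inequality \eqref{beta} holds because $\psi>0$ and $\psi'\le0$. For $\tau<1$, formula \eqref{psi} gives $(m+1)\beta=h+(1-\tau)h'$. Since $h$ is increasing, and positive for $\tau>0$, \eqref{beta} follows.

\medskip

{\it Step 4 - Locating the centroid when the profile is affine.}
Consider any triple with an affine profile. Translate and rescale the variable $t$ so that $[t_0,t_1]$ becomes $[0,1]$, and let $b_0\in(0,1)$ be the new $t$-coordinate of $c(K)$. After multiplying $\phi$ by a constant, we may assume that the profile is $1-t+\tau t$ with $0\le\tau<\infty$, or that it is $t$. In the latter case we put $\tau=\infty$. The $t$-coordinate of $c(M)$ is $a(\tau)$, so $\delta/w=b_0-a(\tau)$. We will prove that
\begin{equation}\label{key}
b_0\le b(\tau).
\end{equation}
Together with Step 2, this gives $\delta\le D_{n,k}w$ for extremal triples with $S=w$, and hence for all triples. So (i) will follow.

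If $\tau=\infty$, then \eqref{key} reads $b_0\le n(1-b_0)$, which follows from \eqref{MR}. Let $\tau<\infty$. The line $\R e_1\subset\R^{m+1}$ meets $\Omega$ in $[0,e_1]$. The point $b_0e_1$ is interior to $\Omega$, and it is the barycenter of the measure $\phi^{k-1}d\xi$ on $\Omega$.

Choose an affine function $\widetilde\phi$ with $\widetilde\phi\ge\phi$ on $\Omega$ and $\widetilde\phi(b_0e_1)=\phi(b_0e_1)$. Since $\phi$ is affine on $[0,e_1]$, the two functions agree on this whole segment. In particular, $\widetilde\phi(0)=\phi(0)=1$ and $\widetilde\phi(e_1)=\tau$. A supporting hyperplane of $\Omega$ at $e_1$ misses $b_0e_1$, and hence misses $0$. So there is a linear function $\rho$ with $\rho(e_1)=1$ and $\rho\le1$ on $\Omega$. Define the linear function
$$\Lambda=\psi'(\tau)\,(\widetilde\phi-1)+\beta(\tau)\,\rho.$$
Then $\Lambda(e_1)=\psi(\tau)$.

Take a ray from $0$ that meets the interior of $\Omega$. Let $[0,\xi]$ be its intersection with $\Omega$, and put
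$$s=\widetilde\phi(\xi)\ge0,\qquad \bar r=\frac{\int_0^1r^{m+1}\phi(r\xi)^{k-1}\,dr}{\int_0^1r^m\phi(r\xi)^{k-1}\,dr}.$$
In polar coordinates, the barycenter $b_0e_1$ is an average of the points $\bar r\xi$, with a positive weight on the set of these rays.

We have $\widetilde\phi(r\xi)=1-r+sr$. The ratio $\phi(r\xi)/\widetilde\phi(r\xi)$, $0\le r<1$, takes values in $[0,1]$. It tends to $1$ as $r\to0$, since $\phi(r\xi)\ge1-r$. It is also non-increasing: for each $\theta\in[0,1]$ the function $\phi(r\xi)-\theta\widetilde\phi(r\xi)$ is concave in $r$ and non-negative at $r=0$. Chebyshev's integral inequality now gives
\begin{equation}\label{ray1}
\bar r\le b(s),
\end{equation}
with equality only if $\phi=\widetilde\phi$ on $[0,\xi)$. On the other hand, by Step 3 and because $\rho(\xi)\le1$,
\begin{equation}\label{ray2}
\Lambda(\xi)\le\psi'(\tau)(s-1)+\beta(\tau)=\psi(\tau)+\psi'(\tau)(s-\tau)\le\psi(s).
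\end{equation}
Hence $\Lambda(\bar r\xi)\le\bar r\,\psi(s)\le1$. Averaging over the rays yields $b_0\psi(\tau)\le1$, which is \eqref{key}.

\medskip

{\it Step 5 - Properties of $D_{n,k}$.}
Put $p_i=\binom{m+i}m$. For $0\le N\le2k-2$, let $W_N$ be the sum of the weights $p_i$ over the range
$$\max(0,N-k+1)\le i\le\min(N,k-1),$$
and let $\eta_N$ be the weighted mean of $i$ over this range. Bringing the expressions \eqref{mean} for $j=m$ and $j=0$ to a common denominator, we get
\begin{equation}\label{common}
b(\tau)=\frac{\sum_NW_Nb_N\tau^N}{\sum_NW_N\tau^N},\qquad a(\tau)=\frac{\sum_NW_Na_N\tau^N}{\sum_NW_N\tau^N},
\end{equation}
where
$$b_N=\frac{m+1+\eta_N}{n+1},\qquad a_N=\frac{1+N-\eta_N}{k+1}.$$
Let $d_N=b_N-a_N$.

For $N\le k-1$, summation of binomial coefficients gives $\eta_N=\frac{m+1}{m+2}N$. So in this range
\begin{equation}\label{firsthalf}
\frac{b_N}{a_N}=\frac{(m+1)(k+1)}{n+1},\qquad d_N=\frac{mk\,(m+2+N)}{(m+2)(n+1)(k+1)}.
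\end{equation}
For $k-1\le N<2k-2$ put $l=N-k+1$ and $R=\sum_{l<i<k}p_i$. Since $p_i$ increases with $i$,
$$(p_l+R)R=\sum_{l<i<k}p_i\Big(p_l+p_i+2\sum_{l<j<i}p_j\Big)\ge2p_l\sum_{l<i<k}(i-l)p_i.$$
Therefore
$$\eta_{N+1}-\eta_N=\frac{p_l\sum_{l<i<k}(i-l)p_i}{(p_l+R)R}\le\frac12,$$
and so
\begin{equation}\label{secondhalf}
b_{N+1}-b_N\le\frac1{2(n+1)}<\frac1{2(k+1)}\le a_{N+1}-a_N.
\end{equation}
Thus $d_N$ strictly increases up to $N=k-1$ and strictly decreases afterwards. By \eqref{common},
$$D_{n,k}<d_{k-1}=\frac{mk}{(m+2)(k+1)}.$$

For any real $d$, the sequence $d_N-d$ changes sign at most twice. By Descartes' rule of signs, $b-a-d$ has at most two positive zeros, counted with multiplicity. Next,
\begin{align*}
(b-a)'(0)&=\frac{W_1}{W_0}(d_1-d_0)>0,\\
(b-a)'(1)&=(k-1)\left(\frac{m+1}{(m+2)^2(m+3)}-\frac1{12}\right)<0.
\end{align*}
Hence the maximum $d$ of $b-a$ on $[0,1]$ is attained at an interior point $\tau_{n,k}$, and $d>d_0$. This point is a multiple zero of $b-a-d$, so it is a double zero and the only positive one. It follows that $b-a<d$ elsewhere on $[0,\infty)$. The same holds at infinity, where $b-a$ equals $d_{2k-2}=\frac m{(n+1)(k+1)}<d_0$.

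For $k=2$ we have
\begin{equation}\label{k2}
a(\tau)=\frac23-\frac1{3(1+\tau)},\qquad b(\tau)=\frac n{n+1}-\frac1{(n+1)(1+(n-1)\tau)}.
\end{equation}
The critical point of $b-a$ is $\tau_{n,2}=\frac{\kappa-1}{n-1-\kappa}$, where $\kappa=\sqrt{3(n-1)/(n+1)}$. Substituting it gives the stated value of $D_{n,2}$. This proves (ii).

We record one more fact for Section~\ref{other}. Since all $d_N$ are positive, \eqref{firsthalf} and \eqref{secondhalf} show that $b_N/a_N$ is non-increasing in $N$. By \eqref{common},
\begin{equation}\label{ratio}
\frac{b(\tau)}{a(\tau)}\ \text{ is non-increasing in }\tau,\qquad \frac{b(\tau)}{a(\tau)}\le\frac{(m+1)(k+1)}{n+1}.
\end{equation}

\medskip

{\it Step 6 - The equality cases.}
Suppose that equality holds in \eqref{MainIneq}. For a suitable sign, the function $\ell(x)=\pm\langle x-c(K),u\rangle$ gives an extremal triple for $S=w$. By Steps 2, 4, and 5, its profile is affine with $\tau=\tau_{n,k}$, and $b_0=b(\tau)$. So equality holds in \eqref{ray1} and \eqref{ray2} for almost every ray. Since $\beta(\tau)>0$ and $\psi$ is strictly convex, these rays satisfy
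$$\rho(\xi)=1,\qquad s=\tau,\qquad \phi=\widetilde\phi\ \text{ on }[0,\xi).$$
The segments $[0,\xi)$ on these rays form a dense subset of $\Omega$. Hence $\Omega$ is the cone with apex $0$ and base $Q_0=\Omega\cap\{\rho=1\}$, and $\widetilde\phi=1+(\tau-1)\rho$. By upper semicontinuity, $\phi=\widetilde\phi$ on all of $\Omega$. The barycenter of $\phi^{k-1}d\xi$ therefore lies on the segment $[0,c(Q_0)]$, which forces $c(Q_0)=e_1$.

For $\xi,\xi'\in\Omega$ and $0<\theta<1$ we have
$$K((1-\theta)\xi+\theta\xi')\supset(1-\theta)K(\xi)+\theta K(\xi').$$
As $\phi$ is positive and affine, the Brunn--Minkowski inequality and its equality case show that this inclusion is an equality and that all fibers are homothetic. Thus $K(\xi)=g(\xi)+\phi(\xi)L$, where $L$ has centroid at the origin and $g$ is an affine map. Let $v$ be the point of the graph of $g$ over $0$, and let $Q$ be the part of this graph over $Q_0$. Then $v$ and $c(Q)$ lie in $E$, the function $\ell$ is constant on $v+L$, and $K$ has the form described in (iii).

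Conversely, let $K$ and $E$ be as in (iii), and write $\tau=\tau_{n,k}$. Since $K$ has interior points, the directions of $L$, of $Q$, and of $c(Q)-v$ are complementary. The body $K$ is the union of the parallel slices
$$(1-r)v+rQ+(1-r+\tau r)L,\qquad 0\le r\le1.$$
The volume of a slice is proportional to $r^m(1-r+\tau r)^{k-1}$, and the volume of its intersection with $E$ is proportional to $(1-r+\tau r)^{k-1}$. Both sets have centroid $v+r(c(Q)-v)$. Hence
$$c(K)-c(K\cap E)=D_{n,k}\,(c(Q)-v),$$
while $w_{K\cap E}(u)=|\langle c(Q)-v,u\rangle|$. So equality holds in \eqref{MainIneq}.
\end{proof}

\section{Standard deviations and chords}\label{other}

In high dimensions the width of $M=K\cap E$ can be much larger than the standard deviation
$$\sigma_M(u)=\left(\frac1{|M|}\int_M\langle x-c(M),u\rangle^2\,dx\right)^{1/2}.$$
It can also be much larger than the chord through the two centroids. We now compare the distance between the centroids with these quantities. Put
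$$\chi_{n,k}=\max_{0\le\tau\le\infty}\frac{b(\tau)\,(1-a(\tau))}{a(\tau)\,(1-b(\tau))}.$$

\begin{theorem}\label{second}
Let $K$ and $E$ be as in Theorem~\ref{main}, and let $M=K\cap E$.
\begin{enumerate}
\item[(i)] For every unit vector $u$ parallel to $E$ we have the sharp inequality
$$|\langle c(K)-c(M),u\rangle|\le\frac{(n-k)\sqrt{k(k+2)}}{n+1}\,\sigma_M(u).$$
For hyperplanes the constant is $\sqrt{(n-1)/(n+1)}$.

\item[(ii)] Suppose that $c(K)\ne c(M)$. Let $[x_0,x_1]$ be the chord of $K$ through these points, labeled so that $c(M)$ lies between $x_0$ and $c(K)$. Then we have the sharp inequality
$$\frac{|c(K)-x_0|\,|x_1-c(M)|}{|c(M)-x_0|\,|x_1-c(K)|}\le\chi_{n,k}.$$

\item[(iii)] In the setting of {\rm(ii)},
\begin{equation}\label{chord}
|c(K)-c(M)|\le\frac{\sqrt{\chi_{n,k}}-1}{\sqrt{\chi_{n,k}}+1}\,|x_1-x_0|.
\end{equation}
For $n=3$ and $k=2$ this constant equals $D_3=1-\sqrt{2/3}$, and it is sharp.
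\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $S(M,\ell)$ be the standard deviation of $\ell$ on $M$. Properties (S1) and (S2) are clear. Property (S3) holds because the variance of a mixture is at least the mean of the variances, and the square root is concave.

Write $q_j=I_{j+1}/I_j$, so that $a=q_0$ and $b=q_m$. By Steps 2 and 4, the maximum of $\delta/S$ is at most $(b-a)/\sigma$ for some $\tau\in[0,\infty]$, where $\sigma^2=a(q_1-a)$. By continuity, it suffices to estimate this ratio for $0<\tau<\infty$.

By \eqref{ratio}, applied with $j$ in place of $m$, the function $q_j/q_0$ is non-increasing for every $j\ge1$. In the notation of \eqref{mean},
$$\mu_{j+1}-\mu_j=\tau(\log q_j)'\le\tau(\log q_0)'=\mu_1-\mu_0.$$
Using \eqref{mean} for $j=m$, $j=1$, and $j=0$, we obtain
\begin{align*}
(n+1)(b-a)&=m(1-a)+\mu_m-\mu_0\\
&\le m\,(1-a+\mu_1-\mu_0)=m(k+2)(q_1-a).
\end{align*}
The second part of \eqref{ratio}, with $m=1$, gives $q_1-a\le\frac k{k+2}a$. Hence $(q_1-a)^2\le\frac k{k+2}\sigma^2$, and the inequality follows. For the model body with $\tau=0$ we have
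$$b-a=\frac{mk}{(n+1)(k+1)},\qquad \sigma=\frac1{k+1}\sqrt{\frac k{k+2}},$$
so equality is attained.

(ii) This time let $S(M,\ell)=|\widehat M|/|M|$, where
$$\widehat M=\conv\{(x,s):\ x\in M,\ 0\le s\le|\ell(x)|\}\subset E\times\R.$$
Property (S1) is clear. Property (S3) holds because $\widehat M_+$ and $\widehat M_-$ are non-overlapping subsets of $\widehat M$. For (S2), symmetrize $\widehat M$ in the variables $z$. The result is a convex body of the same volume that contains $\{(x,s):x\in M^*,\ 0\le s\le|\ell(x)|\}$, and so it contains $\widehat{M^*}$.

Take an extremal triple with $K=K^*$, and use the notation of Step 4. By Step 2, every point of $M$ lies on a segment in $M$ joining $\{t=0\}$ to $\{t=1\}$. At the ends of this segment $|\ell|$ equals $wb_0$ and $w(1-b_0)$. Therefore, with $a=a(\tau)$,
$$S\ge w\big(b_0(1-a)+a(1-b_0)\big),\qquad \delta=w\big(b_0(1-a)-a(1-b_0)\big).$$
By \eqref{key}, the ratio of $b_0(1-a)$ to $a(1-b_0)$ is at most $\chi_{n,k}$. We conclude that every triple satisfies
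\begin{equation}\label{hilb}
\delta\le\frac{\chi_{n,k}-1}{\chi_{n,k}+1}\,S.
\end{equation}

Now let $K$ and $E$ be arbitrary. For $i=0,1$, a supporting hyperplane of $M$ at $x_i$ gives an affine function $\ell_i\ge0$ on $M$ with $\ell_i(x_i)=0$ and $\ell_i(c(K))=1$. The cross-ratio in (ii) equals $\ell_1(c(M))/\ell_0(c(M))$. Take $\ell=\ell_0-\ell_1$. Since $|\ell|\le\ell_0+\ell_1$ on $M$,
$$S\le\ell_1(c(M))+\ell_0(c(M)),\qquad \delta=\ell_1(c(M))-\ell_0(c(M)).$$
So \eqref{hilb} gives the required bound. It is sharp by \eqref{model}.

(iii) Let $c(M)$ and $c(K)$ be the points of $[x_0,x_1]$ at the fractions $a_0<b_0$ of its length. Put $X=\sqrt{b_0(1-a_0)}$ and $Y=\sqrt{a_0(1-b_0)}$. Then $X+Y\le1$ by the Cauchy--Schwarz inequality, and $X/Y\le\sqrt{\chi_{n,k}}$ by (ii). Hence
$$b_0-a_0=X^2-Y^2\le\frac{X-Y}{X+Y}\le\frac{\sqrt{\chi_{n,k}}-1}{\sqrt{\chi_{n,k}}+1}.$$
For $n=3$ and $k=2$, formulas \eqref{k2} give $a(1-b)=1/6$ for all $\tau$. Thus $\chi_{3,2}=1+6D_3=(\sqrt6-1)^2$, and the constant in \eqref{chord} is $1-\sqrt{2/3}$. It is attained by $K_\tau$ with $\tau=\tau_{3,2}$.
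\end{proof}

The model bodies show that the best constant in \eqref{chord} is at least $D_{n,k}$. We have not been able to decide whether it equals $D_{n,k}$ when $n\ge4$. For hyperplanes the gap is small. By \cite[Step 6]{MTY}, the weight $(1-r+\tau r)^{n-2}$ can be replaced by an exponential $e^{cr}$ without changing $a$ and without decreasing $b$. Therefore
$$\chi_{n,n-1}\le\sup_{c\in\R}\frac{J_2(J_0-J_1)}{J_1(J_1-J_2)},\qquad J_j=\int_0^1r^je^{cr}\,dr.$$
A numerical evaluation of this supremum gives about $2.403$. This corresponds to the constant $0.216$ in \eqref{chord}, against the lower bound $0.2016\ldots$ for large $n$.

\section{Projections}\label{proj}

\begin{corollary}
Let $K\subset\R^n$ be a convex body and let $H$ be a subspace of dimension $k$, $2\le k\le n-1$. For every unit vector $u\in H$,
$$|\langle P_Hc(K)-c(P_HK),u\rangle|\le D_{n,k}\,w_K(u).$$
The inequalities of Theorem~\ref{second} also hold with $P_Hc(K)$ in place of $c(K)$ and $P_HK$ in place of $M$, the chord being taken in $P_HK$. All the constants that are sharp for sections remain sharp.
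\end{corollary}

\begin{proof}
For each $x\in P_HK$, replace $K\cap(x+H^\perp)$ by the ball in $x+H^\perp$ centered at $x$ with the same $(n-k)$-dimensional volume. This produces a convex body $\widetilde K$ with $\widetilde K\cap H=P_HK$ and $c(\widetilde K)=P_Hc(K)$. Apply Theorems~\ref{main} and~\ref{second} to $\widetilde K$ and $H$. Sharpness follows because the section of $K_\tau$ by $\{y=0\}$ coincides with its projection.
\end{proof}

For $k=n-1$ the first inequality gives \eqref{MTYineq}. For smaller $k$ it proves the formula announced in \cite[Section 3]{MTY}, and Theorem~\ref{main}(ii) improves the bound $k/(k+1)$ obtained there. For projections onto hyperplanes, the bound by the standard deviation also follows from the Cauchy--Schwarz inequality and Berwald's inequality \cite{Be}.

\end{document}
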